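\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Var}{\mathsf{V}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A five-element generator of a limit variety]
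{A short proof of the Ma--Yue theorem on a five-element semiring
generating a limit variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Yue showed that a certain five-element additively idempotent
semiring $S$ generates a limit variety with exactly two maximal proper
subvarieties, that $S$ is not strongly nonfinitely based, and that no
smaller additively idempotent semiring generates a limit variety. We give
a much shorter proof. Its main step shows, by five explicit substitutions,
that the subvarieties of the variety generated by $S$ are distinguished by
identities in five variables. This replaces the whole analysis of the
subvariety lattice in the original proof.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an
algebra $(R,+,\cdot)$ whose addition is a semilattice operation and whose
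multiplication is associative and satisfies both distributive laws. There
are no constants in the signature. We order $R$ by putting $a\le b$ when
$a+b=b$, and we write $\Var(R)$ for the variety generated by $R$.

A variety is \emph{finitely based} if finitely many identities define it,
and \emph{hereditarily finitely based} if this is true of each of its
subvarieties. A minimal nonfinitely based variety is called a \emph{limit
variety}. We call $R$ finitely based when $\Var(R)$ is so. A finite
ai-semiring is \emph{strongly nonfinitely based} if it lies in no finitely
based variety generated by a finite ai-semiring.

Nonfinitely based finite ai-semirings go back to Dolinka~\cite{Dolinka},
and the smallest one is the three-element semiring $S_7$~\cite{JRZ}. Ren,
Jackson, Zhao and Lei~\cite{RJZL} gave the first explicit limit varieties
of ai-semirings, one of which has an eight-element generator. Generators
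with six elements were found in \cite{LRY,SRG}. Ma and Yue~\cite{MY} then
determined the least possible order.

\begin{thm}[Ma and Yue]\label{thm:main}
Let $S$ be the five-element algebra in Table~\ref{tab:S}.
\begin{enumerate}[\rm(i)]
\item $S$ is an ai-semiring and $\Var(S)$ is a limit variety. It has
exactly two maximal proper subvarieties, and both are hereditarily finitely
based.
\item There is a finitely based five-element ai-semiring $H_5$ such that an
eight-element subsemiring of $H_5^2$ maps homomorphically onto $S$. Hence
$S$ is not strongly nonfinitely based.
\item An ai-semiring with at most four elements does not generate a limit
variety. Hence five is the least order of a generator of a limit variety.
\end{enumerate}
\end{thm}

Taking this theorem as an input, A.~Wang and L.~Wang~\cite{WW} have since
found all five-element generators of limit varieties. We know of no proof
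other than the original one. Most of that proof \cite[Sections~5--8]{MY}
is devoted to the hereditary finite basis property. It works through a long
list of intermediate varieties. It also relies on the classification of
multiplicatively idempotent varieties~\cite{Pastijn}, a theorem of Ren and
Zeng~\cite{RZ}, and a basis for a four-element semiring~\cite{YRZS}. We
replace all of this by one statement.

\begin{thm}\label{thm:five}
Two subvarieties of $\Var(S)$ that satisfy the same identities in five
variables are equal.
\end{thm}

The proof identifies variables in an identity and then substitutes words
back for them. This device is used in \cite[Section~7]{MY} for two
particular subvarieties, with bounds of $260$ and $15$ variables, and in
\cite[Section~3]{Wang} for another variety. We do not try to recover the
given identity from its image. We only map the set of all words below a
term into itself while keeping one prescribed word outside that set. This
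weaker requirement can be met throughout $\Var(S)$, with no knowledge of
the subvariety concerned.

There is a second saving. We begin with a basis of six identities for
$H_5$, and obtain a basis for each maximal subvariety by adding three more.
No infinite basis for $S$ is needed.

Several ingredients come from \cite{MY}: the auxiliary semirings and the
eight-element construction, the criteria for identities (which we restate
more compactly), and the argument for the nonfinite basis property (which
we condense). The identities in our bases occur there or are close variants
of ones that do. All of this is proved below, so that parts (i) and (ii)
use only basic universal algebra~\cite{BS}. For part (iii) we claim no
essential simplification. As in \cite{MY}, it rests on the classification
of four-element semirings in the preprint \cite{WWYW} and on an inspection
of $45$ tables.

Section~\ref{sec:prelim} introduces closed languages and feasible words.
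Section~\ref{sec:S} describes the identities of $S$ and shows that they
have no finite basis. Sections~\ref{sec:H} and~\ref{sec:max} give finite
bases for $H_5$ and for the two maximal subvarieties.
Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}, the smaller
orders are excluded in Section~\ref{sec:small}, and
Section~\ref{sec:end} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite alphabet containing the letters under
discussion. For $U\subseteq X$, we write $U^+$ for the set of nonempty words
over $U$, and $U^*=U^+\cup\{\varepsilon\}$, where $\varepsilon$ is the empty
word. Words and terms are printed in bold. The \emph{content} $c(\bw)$ is
the set of letters of $\bw$. Only nonempty words and terms are ever
substituted for variables.

We regard a term as the set of its summands. The finite nonempty subsets of
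$X^+$ form the free ai-semiring $P(X)$; see~\cite{KP}. For a nonempty word
$\bq$ and a term $\bu$, the \emph{inequality} $\bq\preceq\bu$ is the
identity $\bu+\bq\approx\bu$. Each identity is equivalent to finitely many
inequalities. We write $\Mod(\Sigma)$ for the variety of ai-semirings
defined by $\Sigma$.

A language $K\subseteq X^+$ is \emph{$\cW$-closed}, for a variety $\cW$, if
it contains every $\bq\in X^+$ such that $\cW\models\bq\preceq\bu$ for some
term $\bu\subseteq K$. Such a language is also closed for every larger
variety. The basic example is
\[
 [\bu]_{\cW}=\{\bw\in X^+:\cW\models\bw\preceq\bu\}.
\]
The next lemma uses Pol\'ak's syntactic semiring~\cite{Polak}.

\begin{lem}\label{lem:syntactic}
Let $\Sigma$ be a set of inequalities and let $K\subseteq X^+$. Suppose that
\[
 \bl\,\sigma(\bv)\,\br\subseteq K\quad\Longrightarrow\quad
 \bl\,\sigma(\bp)\,\br\subseteq K
\]
for every $\bp\preceq\bv$ in $\Sigma$, every substitution $\sigma$ with
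values in $P(X)$, and all $\bl,\br\in X^*$. Then $K$ is
$\Mod(\Sigma)$-closed.
\end{lem}
\begin{proof}
Put $\bu\sim\bu'$ if
$\bl\bu\br\subseteq K\Leftrightarrow\bl\bu'\br\subseteq K$ for all
$\bl,\br\in X^*$. A union lies in $K$ exactly when each of its parts does,
so $\sim$ is a congruence on $P(X)$. By hypothesis the quotient satisfies
$\Sigma$. If $\bq\preceq\bu$ follows from $\Sigma$, then
$\bu+\bq\sim\bu$, and we take $\bl=\br=\varepsilon$.
\end{proof}

For $K\subseteq X^+$, let $E(K)$ be the set of letters that occur in a
nonfinal position of a word of $K$, let $T(K)$ be the set of last letters
of words of $K$, and put $c(K)=E(K)\cup T(K)$. Call $K$ \emph{split} if
$E(K)\cap T(K)=\varnothing$. For $C\subseteq X$ put $K_C=K\cap C^+$. We say
that $K$ \emph{covers} a nonempty word with content $C$ if $c(K_C)=C$.

For $U\subseteq X$ and $b\in X$, consider the condition
\begin{equation}\label{eq:F}
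 K\text{ meets }U^*bX^+,\quad\text{or}\quad
 K\text{ meets both }U^*b\text{ and }U^+.\tag{F}
\end{equation}
A word $\bs\in X^*$ is \emph{feasible} for $K$ if \eqref{eq:F} holds with
$U=c(\bs')$ for every prefix $\bs'b$ of $\bs$ such that $b\notin c(\bs')$.
(The name is borrowed from the theory of greedoids~\cite{KLS}.) Let $N(K)$
be the set of feasible words. Clearly $N(K)\subseteq c(K)^*$, and
$N(L)\subseteq N(K)$ when $L\subseteq K$.

\begin{lem}\label{lem:N}
Let $L\subseteq K\subseteq X^+$.
\begin{enumerate}[\rm(i)]
\item $N(K)$ contains $\varepsilon$ and all proper prefixes of words of $K$,
and is closed under prefixes and products. If $\bs\in N(K)$ and
$c(\bw)\subseteq c(\bs)$, then $\bs\bw\in N(K)$.
\item If $K$ is split, then $N(K)\subseteq E(K)^*$.
\item If some word of $N(K)\cap c(L)^*$ contains a letter of $T(L)$, then
$N(K)$ contains a word with content $c(L)$. In particular, if $K$ is not
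split, then $N(K)$ contains a word with content $c(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Proper prefixes satisfy the first alternative of \eqref{eq:F}. The rest
holds because only first occurrences are tested and \eqref{eq:F} persists
when $U$ is enlarged.

(ii) For split $K$, condition \eqref{eq:F} fails whenever $U\subseteq E(K)$
and $b\notin E(K)$.

(iii) Multiply the given word by proper prefixes of words of $L$ until its
content $U$ includes $E(L)$. Since $U$ contains a letter of $T(L)$, the
language $L$ meets $U^+$. It also meets $U^*b$ for each
$b\in c(L)\setminus U$, so these letters can be appended one at a time. For
the last assertion, take $L=K$ and a proper prefix containing a letter of
$T(K)$.
\end{proof}

Part (i) will be used without further reference.

\section{The semiring $S$ and its identities}\label{sec:S}

Let $S=\{0,1,2,3,4\}$ have the operations in Table~\ref{tab:S}, and put
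$\cV=\Var(S)$. Addition is the join in the order given by $4<3<2<0$ and
$4<1<0$.

\begin{table}[ht]
\caption{Addition and multiplication in $S$}\label{tab:S}
\begin{tabular}{c|ccccc}
+&0&1&2&3&4\\\hline
0&0&0&0&0&0\\
1&0&1&0&0&1\\
2&0&0&2&2&2\\
3&0&0&2&3&3\\
4&0&1&2&3&4
\end{tabular}
\qquad
\begin{tabular}{c|ccccc}
$\cdot$&0&1&2&3&4\\\hline
0&0&0&0&0&0\\
1&0&0&0&0&0\\
2&0&0&2&2&4\\
3&0&1&2&3&4\\
4&4&4&4&4&4
\end{tabular}
\end{table}

\subsection{Three auxiliary semirings}

The sets $A_4=\{0,1,3,4\}$ and $B_3=\{2,3,4\}$ are subalgebras of $S$. In
$A_4$, the element $3$ is a left identity, and
\begin{equation}\label{eq:A}
 rs=r^2\ge r\quad\text{for }r\ne3,\qquad\text{with }0^2=1^2=0,\quad 4^2=4.
\end{equation}
Let $H_5=A_4\cup\{\bot\}$, where the new element $\bot$ is neutral for
addition and is a zero for multiplication. The map $2\mapsto0$,
$3\mapsto3$, $4\mapsto\bot$ embeds $B_3$ in $H_5$.

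\begin{lem}\label{lem:quotient}
The algebras $H_5$ and $S$ are ai-semirings, and $S$ is a homomorphic image
of an eight-element subsemiring of $A_4\times B_3$, hence of one of $H_5^2$.
In particular, $A_4$ and $B_3$ together generate $\cV$.
\end{lem}
\begin{proof}
In $A_4$, both $(rs)t$ and $r(st)$ equal $st$ if $r=3$, and $r^2$
otherwise. Left multiplications are constant or the identity. Right
multiplication by $t$ sends $4,3,1,0$ to $4,t,0,0$. All these maps preserve
joins. Thus $A_4$ is an ai-semiring, and therefore so are $H_5$ and $B_3$.

In $A_4\times B_3$ put $I=\{(0,2),(0,3),(0,4),(1,2)\}$ and
\[
 B_8=I\cup\{(1,3),(3,2),(3,3),(4,4)\}.
\]
Send $I$ to $0$ and the other four pairs, in order, to $1,2,3,4$. For
addition, $(4,4)$ is neutral, $(3,2)+(3,3)=(3,2)$, and every other sum of
distinct elements lies in $I$. For multiplication, a left factor with first
coordinate $0$ or $1$ gives a product in $I$, the pair $(3,3)$ is a left
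identity, and $(4,4)$ is a left zero. Left multiplication by $(3,2)$ maps
$I\cup\{(1,3)\}$ into $I$, maps $(3,2)$ and $(3,3)$ to $(3,2)$, and fixes
$(4,4)$. So $B_8$ is a subsemiring, and comparison with Table~\ref{tab:S}
shows that the map is a homomorphism onto $S$.
\end{proof}

\subsection{A criterion for inequalities}

\begin{lem}\label{lem:criterion}
Let $\bu$ be a term and let $\bq=\bs t$, where $\bs\in X^*$ and $t\in X$.
\begin{enumerate}[\rm(i)]
\item $S\models\bq\preceq\bu$ if and only if $\bu$ covers $\bq$ and
$\bs\in N(\bu)$.
\item $H_5\models\bq\preceq\bu$ if and only if $\bu$ covers $\bq$ and
$\bs\in N(\bu_{c(\bq)})$.
\end{enumerate}
\end{lem}
\begin{proof}
First, $B_3\models\bq\preceq\bu$ if and only if $\bu$ covers $\bq$. Indeed,
a product in $B_3$ is $4$ if some factor is $4$, and is the greatest factor
otherwise. If a letter $x$ of $\bq$ does not occur in $\bu_{c(\bq)}$, assign
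$2$ to $x$, $3$ to the other letters of $\bq$, and $4$ elsewhere. Then $\bq$
has value $2$ and $\bu$ has value at most $3$. Conversely, suppose that
$\bu$ covers $\bq$ and that the value of $\bq$ is not $4$. A summand in
$\bu_{c(\bq)}$ containing a letter of $\bq$ of greatest value then has the
same value as $\bq$.

Next, assume that $\bu$ covers $\bq$. We show that
$A_4\models\bq\preceq\bu$ if and only if $\bs\in N(\bu)$. Let $\bs'b$ be a
prefix of $\bs$ with $b\notin U=c(\bs')$. Assign $3$ to $U$, $1$ to $b$, and
$4$ elsewhere. Words in $U^+$, $U^*b$ and $U^*bX^+$ take the values $3$, $1$
and $0$, respectively, and all other words take the value $4$. So $\bq$ has
value $0$, while $\bu$ has value $0$ only if it satisfies \eqref{eq:F}. This
proves necessity.

Now let $\bs\in N(\bu)$, and fix an assignment in $A_4$. If all letters of
$\bq$ have value $3$, so does each summand in $\bu_{c(\bq)}$. Otherwise
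write $\bq=\bs'b\bw$, where $b$ is the first letter whose value $r$ differs
from $3$, and put $U=c(\bs')$. If $\bw=\varepsilon$, then $\bq$ has value
$r$. A summand in $\bu_{c(\bq)}$ containing $b$ lies in $U^*bX^*$, and has
value at least $r$ by \eqref{eq:A}. If $\bw\ne\varepsilon$, then $\bq$ has
value $r^2$. By \eqref{eq:F}, the value of $\bu$ is at least $r^2$ or at
least $r+3$, and $r+3\ge r^2$. This proves sufficiency.

Part (i) now follows from Lemma~\ref{lem:quotient}. For (ii) we use the
usual rule for an adjoined zero (compare~\cite{WRZ}): the inequality holds
in $H_5$ exactly when $\bu_{c(\bq)}$ is nonempty and
$A_4\models\bq\preceq\bu_{c(\bq)}$. Indeed, it suffices to test the
assignments that send $c(\bq)$ into $A_4$ and all other letters to $\bot$.
Covering is necessary because $B_3$ embeds in $H_5$, and (ii) follows.
\end{proof}

Covering and feasibility are witnessed by finitely many words. Hence the
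lemma applies to closed languages.

\begin{cor}\label{cor:member}
Let $K\subseteq X^+$, $\bs\in X^*$ and $t\in X$.
\begin{enumerate}[\rm(i)]
\item If $K$ is $\cV$-closed, then $\bs t\in K$ if and only if $K$ covers
$\bs t$ and $\bs\in N(K)$. Moreover, each $K_C$ is then $\cV$-closed.
\item If $K$ is $\Var(H_5)$-closed, then $\bs t\in K$ if and only if $K$
covers $\bs t$ and $\bs\in N(K_{c(\bs t)})$.
\end{enumerate}
\end{cor}

\subsection{The absence of a finite basis}

\begin{thm}\label{thm:nfb}
The variety $\cV$ is nonfinitely based.
\end{thm}
\begin{proof}
Suppose that $\cV=\Mod(\Sigma)$ for a finite set $\Sigma$ of inequalities,
and choose $n\ge2$ greater than the lengths of their left sides. Put
$Y=\{x_1,\dots,x_n,a_1,\dots,a_n\}$, $X=Y\cup\{z\}$, and
\[
 \bu=x_1a_1+\cdots+x_na_n+x_1\cdots x_na_1z,\qquad
 \bq=x_1\cdots x_na_1\cdots a_n.
\]
The term $\bu$ covers $\bq$. The word $x_1\cdots x_na_1$ is a proper prefix
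of a summand, and for $i\ge2$ the summands $x_ia_i$ and $x_1a_1$ give
\eqref{eq:F} at $a_i$. Thus $\bq\in[\bu]_{\cV}$.

Let $K=\{\bw\in[\bu]_{\cV}:c(\bw)\ne Y\}$. We claim that a word
$\bw\in K$ avoiding $z$ has only two distinct letters. Since $\bu$ covers
$\bw$, its content is a union of pairs $\{x_i,a_i\}$. Suppose that there
are at least two pairs. Then the earliest occurrence of a letter $a_j$ in
$\bw$ is nonfinal, and the set $U$ of letters before it lies in
$\{x_1,\dots,x_n\}$. As $\bu$ misses $U^+$, it must meet $U^*a_jX^+$. This
forces $U=\{x_1,\dots,x_n\}$, and hence $c(\bw)=Y$, a contradiction.

We now check the hypothesis of Lemma~\ref{lem:syntactic}. Let
$y_1\cdots y_m\preceq\bv$ belong to $\Sigma$, where the letters $y_j$ need
not be distinct, and let $\bl\sigma(\bv)\br\subseteq K$. Suppose that
$\bw=\bl\bw_1\cdots\bw_m\br\notin K$ for some $\bw_j\in\sigma(y_j)$. Since
$\bw\in[\bu]_{\cV}$, we have $c(\bw)=Y$. Fix $j$. As $\bv$ covers
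$y_1\cdots y_m$, it has a summand that contains $y_j$ and uses only
$y_1,\dots,y_m$. In this summand replace one occurrence of $y_j$ by $\bw_j$
and every other occurrence of a letter $y_i$ by $\bw_i$, and attach $\bl$
and $\br$. The result lies in $K$ and avoids $z$, so
$|c(\bl\bw_j\br)|\le2$ by the claim. Hence $2n=|c(\bw)|\le2m$, contrary to
the choice of $n$.

Thus $K$ is $\cV$-closed. This is impossible, since $\bu\subseteq K$ and
$\bq\notin K$.
\end{proof}

\section{A finite basis for $H_5$}\label{sec:H}

\begin{thm}\label{thm:H}
Within the variety of ai-semirings, $\Var(H_5)$ is defined by
\begin{gather}
 x^2y\approx xy,\qquad xyx\approx xy^2,\qquad x\preceq x^2,\label{eq:H1}\\
 xyz\preceq xz+yz,\label{eq:H2}\\
 xyzt\preceq xzt+yz,\label{eq:H3}\\
 xyzt\preceq xyt+y+z.\label{eq:H4}
\end{gather}
\end{thm}
\begin{proof}
These identities hold in $H_5$ by Lemma~\ref{lem:criterion}(ii). Let $\cW$
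be the variety they define. From \eqref{eq:H1} we get $xyxz\approx xyz$, so
a nonfinal occurrence of a letter may be deleted if that letter has
occurred before. Moreover, let $\bp$ be a word with last letter $t$. For
$x\in c(\bp)$, the law $xyx\approx xy^2$ followed by such deletions gives
$\bp x\approx\bp t$. Thus $\cW$ satisfies
\begin{equation}\label{eq:delete}
 \bp\bw\br\approx\bp\br,\qquad\bp\bw\approx\bp^2
 \qquad\bigl(\bp,\bw,\br\in X^+,\ c(\bw)\subseteq c(\bp)\bigr).
\end{equation}

Let $H_5\models\bq\preceq\bu$, where $\bq=\bs t$. By
Lemma~\ref{lem:criterion}(ii), after discarding summands we may assume that
$X=c(\bu)=c(\bq)$ and $\bs\in N(\bu)$. Put $K=[\bu]_{\cW}$. We must show
that $\bq\in K$, and may suppose that $\bq\notin\bu$.

\emph{Step 1: there are $\bp\in X^+$ and $\bz\in K$ such that
$\cW\models\bp\bw\approx\bz$ for every nonempty suffix $\bw$ of a summand
of $\bu$.}
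If $\bu$ is split, Lemma~\ref{lem:N}(ii) gives $T(\bu)=\{t\}$ and
$E(\bu)=c(\bs)$. This set is nonempty because $\bq\notin\bu$. Let $\bp$ be
the product of the nonempty words $\bv$ with $\bv t\in\bu$. Then
$\bz=\bp t$ lies in $K$ by \eqref{eq:H2}, and \eqref{eq:delete} applies.

If $\bu$ is not split, it has summands $\ba b$ and $\bv b\br$ with
$\br\ne\varepsilon$. The word $(\bv b)(\ba b)\br$ lies in $K$. This follows
from \eqref{eq:H1} if $\ba=\varepsilon$, and otherwise from the instance
$\bv b\ba b\br\preceq\bv bb\br+\ba b$ of \eqref{eq:H3}. Using
\eqref{eq:H4} with $x=\bv b$ and $y=\ba b$, insert all summands of $\bu$,
one at a time, after $\ba b$. We obtain $\bz=\bp\br\in K$ with $c(\bp)=X$,
and \eqref{eq:delete} applies again.

\emph{Step 2: the set $M=\{\br\in X^*:\br\bz\in K\}$ contains $N(\bu)$.}
It contains $\varepsilon$ and is closed under products by \eqref{eq:H2}. It
contains every nonempty proper prefix $\bv$ of a summand $\bv\bw$, because
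\[
 \bv\bz\approx\bv\bp\bw\preceq\bv\bw+\bp\bw\approx\bv\bw+\bz.
\]
By induction on length, it remains to show that $\br b\in M$ whenever
$\br\in M$ and $\br b\in N(\bu)$. If $b\in U=c(\br)$, use
\eqref{eq:delete}. If some $\bv b\in U^*b$ is a proper prefix of a summand,
then $\br\bv b\in M$ and $\br\bv b\bz\approx\br b\bz$. Otherwise
\eqref{eq:F} gives summands $\bv b\in U^*b$ and $\ba\in U^+$, and
\eqref{eq:H4} yields
\[
 \br b\bz\approx\br\ba(\bv b)\bz\preceq\br\ba\bz+\ba+\bv b
 \approx\br\bz+\ba+\bv b.
\]

\emph{Step 3: conclusion.}
If $\bu$ is split, then $\bq\approx\bs\bp t=\bs\bz\in K$. Suppose that
$\bu$ is not split. Then $\bq$ itself is feasible for $\bu$. To see this,
we may assume that $U=c(\bs)$ equals $X\setminus\{t\}$. If $t\in E(\bu)$,
then $\bu$ meets $U^*tX^+$. If not, then $\bu$ meets $U^*t$, and a summand
ending in a letter of $E(\bu)$ lies in $U^+$. Step~2 now gives
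$\bq\preceq\bq^2\approx\bq\bz\in K$.
\end{proof}

\section{The two maximal proper subvarieties}\label{sec:max}

Consider the inequalities
\[
 \alpha:\ xy^2\preceq xy+z^2,\qquad\qquad\beta:\ xy\preceq x+xyz,
\]
and put $\mathcal C=\cV\cap\Mod(\alpha)$ and
$\mathcal E=\cV\cap\Mod(\beta)$.

\subsection{Subvarieties omitting $A_4$ or $B_3$}

\begin{lem}\label{lem:omit}
Let $\cW\subseteq\cV$. If $\alpha$ fails in $\cW$, then $A_4\in\cW$. If
$\beta$ fails in $\cW$, then $B_3\in\cW$.
\end{lem}
\begin{proof}
Let $X=\{x,y,z\}$, and let $(R,d)$ be $(A_4,1)$ or $(B_3,3)$, respectively.
We find a $\cW$-closed language $K$ and a map $\sigma:R\to X^+$ such that
\begin{equation}\label{eq:code}
 \sigma(r_1)\cdots\sigma(r_m)\in K\iff r_1\cdots r_m\le d
 \qquad(m\ge1,\ r_i\in R).
\end{equation}
Membership in $K$ is decided by Corollary~\ref{cor:member}(i).

In the first case take $K=[xy+z^2]_{\cW}$, and let $\sigma$ send $3,1,0,4$
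to $x,xy,xy^2,zxy$. According as $r_1\cdots r_m$ is $3$, $1$, $0$ or $4$,
the word in \eqref{eq:code} lies in $x^+$, $x^+y$, $x^+yX^+$ or
$x^*zxyX^*$. The second and fourth sets lie in $K$, since $x$ and $zxy$ are
feasible. The word $xy^2$ is covered but is not in $K$, so \eqref{eq:F}
fails for $U=\{x\}$ and $b=y$. As $xy\in K$, it follows that $K$ misses the
first and third sets.

In the second case take $K=[x+xyz]_{\cW}$, and let $\sigma$ send $3,2,4$ to
$x,xy,xyz$. These words are feasible, so a product of them lies in $K$
exactly when it is covered. Its content is $\{x\}$, $\{x,y\}$ or $X$
according as $r_1\cdots r_m$ is $3$, $2$ or $4$. Words with the first or
third content are covered. Those with the second are not, since
$xy\notin K$. This proves \eqref{eq:code}.

Now let $\cW\models\bq\preceq\bu$, and let $\varphi$ be an assignment in
$R$. Substitute $\sigma(\varphi(v))$ for each variable $v$. Since $K$ is
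$\cW$-closed, \eqref{eq:code} shows that $\varphi(\bu)\le d$ implies
$\varphi(\bq)\le d$. Multiplying the inequality on the right by a new
variable, we see also that $\varphi(\bu)s\le d$ implies
$\varphi(\bq)s\le d$ for every $s\in R$. In $A_4$ the condition
$r\cdot4\le1$ means $r\le3$, and in $B_3$ the condition $r\cdot2\le3$ means
$r\le4$. So the upper bounds $1,3$ in $A_4$, and $3,4$ in $B_3$, pass from
$\varphi(\bu)$ to $\varphi(\bq)$. Every element of $R$ other than the
greatest is a meet of these bounds. Hence $\varphi(\bq)\le\varphi(\bu)$, and
$R\in\cW$.
\end{proof}

\begin{thm}\label{thm:max}
Every proper subvariety of $\cV$ lies in $\mathcal C$ or in $\mathcal E$,
and these two distinct varieties are the maximal proper subvarieties of
$\cV$.
\end{thm}
\begin{proof}
A proper subvariety omits $A_4$ or $B_3$ by Lemma~\ref{lem:quotient}, so it
satisfies $\alpha$ or $\beta$. The semiring $B_3$ satisfies $\alpha$ because
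its multiplication is idempotent, and it fails $\beta$ at
$(x,y,z)=(3,2,4)$. The semiring $A_4$ fails $\alpha$ at $(3,1,4)$. It
satisfies $\beta$, since either $xy=3=x$ or, by \eqref{eq:A}, $xy\le xyz$.
Thus $\mathcal C$ and $\mathcal E$ are proper and incomparable.
\end{proof}

\subsection{Finite bases for $\mathcal C$ and $\mathcal E$}

Let $\Gamma$ consist of \eqref{eq:H1}--\eqref{eq:H4} and
\begin{gather}
 xyz\preceq yxz+xt,\label{eq:G1}\\
 x^2\preceq x+xy.\label{eq:G2}
\end{gather}
All of these hold in $S$ by Lemma~\ref{lem:criterion}(i).

\begin{thm}\label{thm:fb}
We have $\mathcal C=\Mod(\Gamma\cup\{\alpha\})$ and
$\mathcal E=\Mod(\Gamma\cup\{\beta\})$.
\end{thm}
\begin{proof}
Let $\cW$ be either of the varieties on the right. It suffices to show that
$\cW\subseteq\cV$. Let $S\models\bq\preceq\bu$, where $\bq=\bs t$, and put
\[
 K=[\bu]_{\cW},\qquad C=c(\bq),\qquad L=K_C.
\]
Then $c(L)=C$ and $\bs\in N(K)$. By Theorem~\ref{thm:H},
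Corollary~\ref{cor:member}(ii) applies to $K$. So we need only prove that
$\bs\in N(L)$.

We first show that $c(\bs)\subseteq E(L)$. Suppose not. Then $L$ is split,
for otherwise Lemma~\ref{lem:N}(iii) gives $\by\in N(L)$ with content $C$,
whence $\by^2\in L$ and $E(L)=C$. Let $b$ be the first letter of $\bs$
outside $E(L)$, and let $U\subseteq E(L)$ be the set of letters before it.
Then $b\in T(L)$ and $K$ misses $U^+$. By \eqref{eq:F}, there is a word
$\bv b\bw\in K$ with $\bv\in U^*$ and $\bw\ne\varepsilon$.

If $E(L)=\varnothing$, then $b,b\bw\in K$, and \eqref{eq:G2} gives
$b^2\in L$. This is impossible since $L$ is split. So $L$ contains a word
$h\br$ with $h\in X$ and $\br\ne\varepsilon$. Since $b\in E(K)\cap T(K)$,
Lemma~\ref{lem:N}(iii) gives $\bz\in N(K)$ with content $c(K)$. The words
$h$ and $\bv b$ are also feasible for $K$, so $\bz^2$ and $h\bv b\bz\br$
belong to $K$ by Corollary~\ref{cor:member}(ii). Now $\alpha$ and $\beta$
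imply, respectively,
\[
 h\br^2\preceq h\br+\bz^2,\qquad\qquad
 h\bv b\br\preceq h\br+h\bv b\bz\br.
\]
In either case $L$ contains a word with a letter of $T(L)$ in a nonfinal
position. This contradiction proves that $c(\bs)\subseteq E(L)$.

Let $\by$ be a product of proper prefixes of words of $L$ with
$c(\by)=E(L)$. Then $c(\by t)=C$, and so $\by t\in L$. Consider the words of
$K$ that witness the feasibility of $\bs$. Those used in the second
alternative of \eqref{eq:F} already lie in $L$. One used in the first
alternative has the form $\bv b\bw$ with $c(\bv b)\subseteq c(\bs)$ and
$\bw\ne\varepsilon$. By \eqref{eq:G1} and \eqref{eq:delete},
\[
 \bv b\by t\preceq\by\bv bt+\bv b\bw\approx\by t+\bv b\bw,
\]
so it can be replaced by the witness $\bv b\by t\in L$. Hence
$\bs\in N(L)$.
\end{proof}

\section{A reduction to five variables}\label{sec:five}

In this section $K\subseteq X^+$ is a nonempty $\cV$-closed language, and we
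write $N,E,T$ for $N(K),E(K),T(K)$. Membership in $K$ is always decided by
Corollary~\ref{cor:member}(i). For $t\in T$ put
\[
 E_t=\bigcup\{c(\bv):\bv t\in K\}.
\]
Choose a word $\bp_t\in N$ with content $E_t$, for instance a product of
such words $\bv$.

\begin{lem}\label{lem:top}
Let $t\in T$.
\begin{enumerate}[\rm(i)]
\item If $\bv\in N\cap E_t^*$ and $\bw\in E_t^*$, then
$\bv\bp_t\bw t\in K$.
\item If $K$ is not split, then $E_t=T=c(K)$, and $\bv\bp_t\bw\in K$ for all
$\bv\in N$ and $\bw\in c(K)^*$.
\item For a suitable choice of $t$, the rule
\[
 \delta(x)=\bp_tt\quad(x\in T),\qquad
 \delta(x)=\bp_t\quad(x\in c(K)\setminus T)
\]
defines a substitution of nonempty words with $\delta(K)\subseteq K$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The word $\bv\bp_t\bw$ is feasible with content $E_t$, and the words of
$K$ ending in $t$ cover $\bv\bp_t\bw t$.

(ii) By Lemma~\ref{lem:N}(iii), some $\bz\in N$ has content $c(K)$. Then
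$\bz x\in K$ for every $x\in c(K)$, which gives $E_t=T=c(K)$. So
$\bv\bp_t\bw$ is feasible with content $c(K)$.

(iii) Choose $t$ with $E_t\ne\varnothing$ if there is one. If there is none,
then $c(K)=T$ and any $t$ will do. Now apply (i) if $K$ is split, and (ii)
if it is not.
\end{proof}

\begin{pro}\label{pro:compress}
For every $\bq\in X^+\setminus K$ there are a set $Z\subseteq X^+$ of at
most five words, a substitution $\theta:X\to Z$, and a word
$\br\in Z\cup\{\varepsilon\}$ such that
\[
 \theta(K)\br\subseteq K\qquad\text{and}\qquad\theta(\bq)\br\notin K.
\]
\end{pro}
\begin{proof}
We take $\br=\varepsilon$ except in Case~4.

\smallskip
\emph{Case 1: $\bq\notin E^*T$.}
Let $\theta$ agree on $c(K)$ with the substitution $\delta$ of
Lemma~\ref{lem:top}(iii), and send all letters outside $c(K)$ to one such
letter. Then $\theta(K)\subseteq K$. If $\bq$ has a letter outside $c(K)$,
so does $\theta(\bq)$. Otherwise $K$ is split by Lemma~\ref{lem:top}(ii),
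and $\bq$ either ends in a letter of $E$ or has a nonfinal letter in $T$.
The same is then true of $\theta(\bq)$. Thus $\theta(\bq)\notin K$.

\smallskip
From now on $\bq=\bs t$ with $\bs\in E^*$ and $t\in T$. Letters outside
$c(K)$ no longer matter, so we assume that $X=c(K)$.

\smallskip
\emph{Case 2: some letter $b$ of $\bs$ is not in $E_t$.}
Then $K$ is split, by Lemma~\ref{lem:top}(ii). Put
\[
 T_1=\{x\in T:b\notin E_x\},\qquad T_2=T\setminus T_1,\qquad
 F_i=\bigcup_{x\in T_i}E_x\quad(i=1,2).
\]
Thus $t\in T_1$ and $b\in F_2\setminus F_1$. If $F_1\cap F_2$ is nonempty,
choose a letter $a$ in it, with $a\in N$ if possible, and choose
$t_i\in T_i$ with $a\in E_{t_i}$. If it is empty, choose $t_i\in T_i$ with
$E_{t_i}$ nonempty if possible. Write $\bp_i=\bp_{t_i}$; this word is
nonempty whenever $F_i$ is. Define
\[
 \theta(x)=
 \begin{cases}
 a&\text{if }x\in F_1\cap F_2,\\
 \bp_i&\text{if }x\in F_i\setminus F_{3-i},\\
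 \bp_it_i&\text{if }x\in T_i.
 \end{cases}
\]
Take a word of $K$ with last letter in $T_i$. Its other letters lie in
$F_i$. So its image has the form $a^k\bp_i\bw t_i$ with
$\bw\in E_{t_i}^*$, where $k\ge0$ is the length of its longest prefix over
$F_1\cap F_2$. If $k>0$, its first letter is a feasible letter of
$F_1\cap F_2$, so $a\in N$ by the choice of $a$. The image therefore lies
in $K$ by Lemma~\ref{lem:top}(i). On the other hand, $\theta(\bq)$ ends in
$t_1$ and has the factor $\theta(b)=\bp_2$, which contains $b$. Since
$b\notin E_{t_1}$, we get $\theta(\bq)\notin K$.

\smallskip
From now on $\bs\in E_t^*$. The word $\bp=\bp_t$ is nonempty, since
otherwise $\bq=t\in K$. If $\bq\notin N$, write
\[
 \bq=\bs'b\bs'',\qquad\bs'\in N,\qquad\bs'b\notin N,\qquad U=c(\bs').
\]
Then $U\subseteq E_t$, $b\in(E_t\cup\{t\})\setminus U$, and \eqref{eq:F}
fails. In particular, $K$ misses $U^*bX^+$.

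\smallskip
\emph{Case 3: $\bq\notin N$ and $K$ misses $U^+$.}
Let $D$ be the union of the contents of the words $\bv\in U^*$ with
$\bv b\in K$. Let $\bd\in N$ be a product of such words with content $D$.
Define
\[
 \theta(x)=\bd\quad(x\in D),\qquad
 \theta(x)=\bs'\quad(x\in U\setminus D),\qquad\theta(b)=b.
\]
Send the remaining letters of $T$ to $\bp t$, and all other letters to
$\bp$.

Every word of $K$ has a letter outside $U$. If the first such letter is
$b$, the word lies in $D^*b$. It is then either $b$, which is fixed, or is
sent to $\bd^kb$ with $k\ge1$. The latter word is covered by $K\cap U^*b$,
and so lies in $K$. If the first such letter is not $b$, the image begins
with $\bv\bp$ for some $\bv\in\{\bd,\bs'\}^*\subseteq N\cap E_t^*$. When $K$
is not split, this image lies in $K$ by Lemma~\ref{lem:top}(ii). When $K$
is split, we have $\theta(E)\subseteq E_t^+$ and
$\theta(T)\subseteq\{t,\bp t\}$, and Lemma~\ref{lem:top}(i) applies.

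If $\bs''\ne\varepsilon$, then $\theta(\bq)\in U^*bX^+$, so
$\theta(\bq)\notin K$. If $\bs''=\varepsilon$, then $\bs=\bs'$ is feasible,
so $K$ does not cover $\bq$. In that case
$x\in c(\theta(x))\subseteq c(\bq)$ for every letter $x$ of $\bq$. Thus
$\theta(\bq)$ has the same content as $\bq$, and again
$\theta(\bq)\notin K$.

\smallskip
\emph{Case 4: $\bq\notin N$ and $K$ meets $U^+$.}
Since $U\subseteq E$, the language $K$ is not split. Since \eqref{eq:F}
fails, it misses $U^*bX^*$. Let $\theta$ send $U$ to $\bs'$, fix $b$, and
send all other letters to $\bp$, and put $\br=\bp$. Every word of
$\theta(K)\bp$ begins with $(\bs')^k\bp$ for some $k\ge0$, so it lies in $K$
by Lemma~\ref{lem:top}(ii). But $\theta(\bq)\bp$ lies in $U^*bX^+$, hence
outside $K$.

\smallskip
\emph{Case 5: $\bq\in N$.}
Then $K$ is not split, by Lemma~\ref{lem:N}(ii), and $K$ does not cover
$\bq$. Put $C=c(\bq)$, $L=K_C$ and $D=c(L)$, so that $D\subsetneq C$. We
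first define $\theta:D\to D^+$, with at most two values, so that
\begin{equation}\label{eq:inner}
 \theta(L)\subseteq K,\qquad\theta(N\cap D^*)\subseteq N.
\end{equation}
There is nothing to do if $D=\varnothing$. If some word of $N$ has content
$D$, send every letter of $D$ to that word; its powers are feasible and are
covered by $L$. Otherwise, by Lemma~\ref{lem:N}(iii), no word of $N\cap D^*$
contains a letter of $T(L)$. In that case use the substitution given by
Lemma~\ref{lem:top}(iii) for the $\cV$-closed language $L$. It maps $L$ into
$L$ and $D\setminus T(L)$ into $N(L)\subseteq N$, so \eqref{eq:inner} holds.

Now send $C\setminus D$ to $\bq$ and $X\setminus C$ to $\bp$. A word of
$K\setminus L$ can be written as $\bv\bv'x\bw$, where $x$ is its first
letter outside $C$ and $\bv$ is its longest prefix over $D$. We have
$\theta(\bv)\in N$ by \eqref{eq:inner}. The word $\theta(\bv')$ is empty or
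lies in $\bq C^*$, so it too is feasible. Hence the image
$\theta(\bv\bv')\bp\,\theta(\bw)$ lies in $K$ by Lemma~\ref{lem:top}(ii).
Finally, $\theta(\bq)$ has content $C$, because $C\setminus D$ is nonempty.
It is therefore not covered, and $\theta(\bq)\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $\cW,\cW'\subseteq\cV$ satisfy the same identities in five variables.
Suppose that $\bq\preceq\bu$ holds in $\cW$ and fails in $\cW'$. Apply
Proposition~\ref{pro:compress} to $K=[\bu]_{\cW'}$ and $\bq$. Regard the
words of $Z$, for a moment, as new variables. Then
\[
 \theta(\bq)\br\preceq\theta(\bu)\br
\]
is a consequence of $\bq\preceq\bu$ in at most five variables. It holds in
$\cW$, and hence in $\cW'$. It still holds in $\cW'$ when the words of $Z$
are substituted back. Since $\theta(\bu)\br\subseteq K$ and $K$ is
$\cW'$-closed, we obtain $\theta(\bq)\br\in K$, a contradiction. By
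symmetry, $\cW=\cW'$.
\end{proof}

\section{Semirings of order at most four}\label{sec:small}

The semiring $S_7=\{e,a,\infty\}$ has multiplicative identity $e$,
multiplicative zero $\infty$, and $a^2=\infty$. The semiring $S_c(abc)$
consists of the nonempty subsets of a three-element set together with
$\infty$. The product of two disjoint subsets is their union, and all other
products are $\infty$. In both semirings, distinct elements have sum
$\infty$. We use the following known results.
\begin{enumerate}[(a)]
\item $S_c(abc)$ is nonfinitely based \cite[Theorem~3.6]{RJZL}.
\item Up to isomorphism, $S_7$ is the only nonfinitely based ai-semiring of
order at most three \cite{SR,ZRCSD}, \cite[Corollary~5.1]{JRZ}.
\item Up to isomorphism, exactly $45$ ai-semirings of order four are
nonfinitely based \cite[Theorems~1.1 and~11.5]{WWYW}. They are the algebras
$R_i$ with $i$ listed in Table~\ref{tab:four}. Here $R_i$ is the algebra on
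$\{0,1,2,3\}$ numbered $i$ in \cite[Appendix~B]{WWYW}.
\end{enumerate}

\begin{lem}\label{lem:pair}
Suppose that an ai-semiring $R$ has elements $e,a$ with
\begin{equation}\label{eq:pair}
 e^2=e,\qquad ea=ae=a,\qquad e\not\le a,\qquad a^k\not\le a\quad(k\ge2).
\end{equation}
Then $\Var(R)$ is not a limit variety.
\end{lem}
\begin{proof}
Put $a^0=e$. The subsemiring generated by $e$ and $a$ consists of the sums
$\sum_{k\in F}a^k$, where $F$ is a finite nonempty set of nonnegative
integers. Such a sum equals $a$ only if $F=\{1\}$. It equals $e$ only if
$F=\{0\}$, because $a^k\le e$ implies $a^{k+1}\le a$. So evaluating the same
sum in $S_7$ gives a well-defined homomorphism onto $S_7$.

The set $S_7^3\setminus\{(e,e,e)\}$ is a subsemiring of $S_7^3$. Its triples
with a coordinate $\infty$ form an ideal for both operations. Collapse this
ideal, and identify each remaining triple with the set of positions at
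which it equals $a$. The result is $S_c(abc)$, which therefore lies in
$\Var(R)$. It satisfies $x^2\approx y^2$, whereas $S_7$ does not. By (a), it
generates a nonfinitely based proper subvariety of $\Var(R)$.
\end{proof}

\begin{table}[ht]
\caption{Pairs satisfying \eqref{eq:pair} in $R_i$ (first three rows) or in
$R_i\times R_i$ (last three rows)}\label{tab:four}
\begin{tabular}{p{.62\textwidth}cc}
$i$&$e$&$a$\\\hline
450, 452, 456, 460, 469, 471, 474, 1354, 1359, 1364, 1368, 1385, 1387, 1390,
1394, 1398, 1406, 1409, 1476&$1$&$2$\\[3pt]
1407, 1411, 1436, 1440, 1466, 1469, 1475, 1503, 1505, 1511, 1856, 1858,
1885, 1887, 1890, 1930, 1937, 1938, 1953, 1958&$1$&$3$\\[3pt]
1769, 1770&$0$&$2$\\\hline
1442&$(1,2)$&$(3,0)$\\
1886, 1892&$(0,1)$&$(2,3)$\\
1950&$(1,2)$&$(3,1)$
\end{tabular}
\end{table}

The data in Table~\ref{tab:four} are due to Ma and Yue. We have read them
off from the homomorphisms onto $S_7$ tabulated in \cite[Section~10]{MY}.
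Lemma~\ref{lem:pair} only shortens the check: for each entry one needs
$e^2$, $ea$, $ae$, $e+a$ and the sums $a^k+a$ from the operation tables in
\cite[Appendix~B]{WWYW}.

\begin{thm}\label{thm:small}
If $R$ is an ai-semiring with $|R|\le4$, then $\Var(R)$ is not a limit
variety.
\end{thm}
\begin{proof}
We may assume that $R$ is nonfinitely based. By (b) and (c), it is
isomorphic to $S_7$ or to one of the algebras $R_i$. The elements $e,a$ of
$S_7$ satisfy \eqref{eq:pair}. For each $R_i$, Table~\ref{tab:four} gives
such a pair in $R_i$ or in $R_i\times R_i$, which generates the same
variety. Apply Lemma~\ref{lem:pair}.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:quotient} and Theorem~\ref{thm:nfb}, $S$ is a nonfinitely
based ai-semiring. By Theorem~\ref{thm:max}, the maximal proper subvarieties
of $\cV$ are $\mathcal C$ and $\mathcal E$.

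Let $\cW$ be a proper subvariety of $\cV$. Since $S$ is finite, there are
only finitely many terms in five variables modulo the identities of $S$. So
the five-variable identities of $\cW$ follow, within $\cV$, from a finite
set $\Delta$ of them. Theorem~\ref{thm:five} gives
$\cW=\cV\cap\Mod(\Delta)$. By Theorem~\ref{thm:max}, $\cW$ therefore equals
$\mathcal C\cap\Mod(\Delta)$ or $\mathcal E\cap\Mod(\Delta)$, and it is
finitely based by Theorem~\ref{thm:fb}. This proves (i).

Part (ii) follows from Lemma~\ref{lem:quotient} and Theorem~\ref{thm:H}.
Part (iii) follows from Theorem~\ref{thm:small} together with (i).
\end{proof}

\begin{remark}
Theorem~\ref{thm:five} also shows that $\Var(S)$ has finitely many
subvarieties, and that each is generated by its free algebra of rank five,
which is finite. Thus every proper subvariety of $\Var(S)$ is a Cross
variety: it is finitely based, finitely generated, and has finitely many
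subvarieties. By Theorem~\ref{thm:fb}, each has a basis in at most five
variables.
\end{remark}

\end{document}
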